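\documentclass[11pt]{amsart}
\usepackage[a4paper,text={147mm,230mm},centering]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title[Immersed two-spheres in symplectic cylinders]
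{Immersed two-spheres in symplectic cylinders\\ with application to the Whitney sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Lagrangian two-sphere in $\C^2$ with one transverse double point is Hamiltonian isotopic to the Whitney sphere if and only if it can be moved into a symplectic cylinder whose capacity is twice its action. Nothing is assumed about its knot type or its linking with a divisor. The proof follows a ruling through the local model of a nodal SYZ fiber. As applications, we find a gap in the cylindrical capacities of such spheres and unknot a class of Legendrian spheres with one Reeb chord. Whether every such sphere satisfies the size condition is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Lagrangian knot problem of Eliashberg-Polterovich \cite{EP} asks for the classification of Lagrangian surfaces in a four-manifold up to Hamiltonian isotopy. Uniqueness is known for planes in $\C^2$ that are standard at infinity \cite{EP96}, spheres in $T^*S^2$ \cite{Hi}, exact tori in $T^*T^2$ \cite{DGI}, and pinwheels of a given type in $\CP^2$ \cite{ABEHS}.

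There is no embedded Lagrangian sphere in $\C^2$. The next case is a \emph{nodal sphere}, by which we mean the image of a Lagrangian immersion of $S^2$ with exactly one double point, which is transverse. Its \emph{action} is the absolute value of the integral of the Liouville form over a generator of its first homology. For every $a>0$, the Whitney sphere $\Wh(a)$ is a nodal sphere of action $a$. The knot problem then reads: \emph{is every nodal sphere of action $a$ Hamiltonian isotopic to $\Wh(a)$?}

The strongest result that we know of is due to Dimitroglou Rizell \cite{DR}. He answers the question for spheres which are disjoint from a conic and homologically essential in its complement. The difficulty is to find such a conic for a sphere about which nothing is known.

In this paper we construct the conic from a condition on size alone. This answers the question for all nodal spheres of action $a$ in the cylinder of capacity $2a$, and makes the general question equivalent to a squeezing problem. We have not solved that squeezing problem, so the unrestricted question is not settled here.

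\subsection{Uniqueness of the Whitney sphere}
Let $Z(A)=\C\times D(A)$, where $D(A)\subset\C$ is the open disk of area $A$ centered at the origin.

\begin{thmx}[Theorem \ref{thm:main}]\label{thmA}
For a nodal sphere $\Sigma\subset\C^2$ of action $a>0$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is Hamiltonian isotopic to $\Wh(a)$.
\item $\Sigma$ is Hamiltonian isotopic to a subset of $Z(2a)$.
\item For every $A>a$, $\Sigma$ is Hamiltonian isotopic to a subset of $Z(A)$.
\end{enumerate}
\end{thmx}

Here are two consequences. Write $c_Z(\Sigma)$ for the infimum of all $A$ such that $\Sigma$ is Hamiltonian isotopic to a subset of $Z(A)$.

\begin{thmx}[Corollaries \ref{cor:gap} and \ref{cor:leg}]\label{thmB}
A nodal sphere $\Sigma$ of action $a>0$ has $c_Z(\Sigma)=a$ if it is Hamiltonian isotopic to $\Wh(a)$, and $c_Z(\Sigma)\geq 2a$ otherwise. A Legendrian sphere in $Z(2a)\times\R$ with exactly one Reeb chord, non-degenerate and of length $a$, is the standard Legendrian unknot in $\R^5$.
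\end{thmx}

\subsection{From the smooth fibers to the double point}
Our method has a parallel in the work of Hong-Kim-Lau \cite{HKL}. They regard the nodal sphere as the singular fiber between the Chekanov and Clifford tori in the complement of a conic. Its Floer theory is hard to compute directly because of constant polygons at the double point. They compute on the two torus charts instead, and extend the answer over the missing point by a gluing relation of the form $uv=1+x$.

We study a ruling rather than a disk potential. A neighborhood $W$ of $\Sigma$ contains two holomorphic disks $E_\pm\cap W$ which cross at the double point. They form the singular conic responsible for the wall. We compactify the cylinder to a ruled surface and stretch the neck along $\partial W$. The fibers then converge near $\Sigma$ to cylinders and to covers of the planes $E_\pm$. The cylinders carry area and are easy to control. The covers carry none, so area gives no bound on their multiplicity.

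We therefore do not analyze the covers directly. An intersection formula, which is the counterpart of the gluing relation, shows that the ruling is injective on one of the two planes \emph{away from the double point}. The argument principle then extends injectivity across the double point (Theorem \ref{thm:ruling}). Thus one of the planes becomes a local section and the other a fiber. Extending the section and smoothing the crossing produces the conic.

\begin{remark}
The study of a Lagrangian through the limit of a ruling, followed by inflation, comes from Dimitroglou Rizell-Goodman-Ivrii \cite{DGI}. They construct compatible rulings for monotone tori in $S^2\times S^2$. Cieliebak-Schwingenheuer \cite{CS} showed that suitable sections of such a ruling force the torus to be standard. In our setting the required section is supplied by the double point. The argument uses no index computation, gluing, or transversality for punctured curves.
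\end{remark}

\begin{remark}
In $\CP^2$ there are exotic monotone nodal spheres, detected by the refined disk potential of Dimitroglou Rizell-Ekholm-Tonkonog \cite{DET}. In higher dimensions, Ekholm-Smith \cite{ES} constrain the diffeomorphism type of an exact Lagrangian in $\C^n$ with one double point. Neither work addresses Hamiltonian uniqueness in $\C^2$.
\end{remark}

\subsection*{Notations}
The ambient $\C^2$ has coordinates $(z,w)$ and the standard form $\omega_0=d\lambda_0$. The local model has coordinates $(x,y)$. The double point is denoted by $o$. Hamiltonian isotopies are compactly supported.

\section{Review of the Whitney sphere}

In this section, we recall the local model and the theorem of \cite{DR}, and record an elementary lemma on symplectic surfaces.

\subsection{The local model}\label{sec:model}
Let $M=\{(x,y)\in\C^2: xy\neq 1\}$ with the standard symplectic form, and put
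\[
\mu=\tfrac12(|x|^2-|y|^2),\qquad 1-xy=e^{s+i\varphi}.
\]
The function $\mu$ generates the circle action $(e^{it}x,e^{-it}y)$, whose vector field we denote by $X_\mu$. The map $\Phi=(\mu,s)\colon M\to\R^2$ is a proper Lagrangian fibration \cite{EP,Au}. Its only singular fiber is the nodal sphere
\[
\Sigma_0=\{|x|=|y|,\ |1-xy|=1\},
\]
whose double point is the origin. The Whitney spheres are the dilates of $\Sigma_0$.

Any nodal sphere $\Sigma\subset\C^2$ has zero self-intersection and normal Euler number $-2$, so its double point is positive. By Weinstein's theorem for immersions, a neighborhood of $\Sigma$ is symplectomorphic to a neighborhood of $\Sigma_0$; see \cite[Section 1.2]{DR}. We fix such an identification.

\begin{example}\label{ex:thin}
Let $\gamma\subset\C$ be a smooth simple closed curve through $0$. Then $\Sigma_\gamma=\{|x|=|y|,\ xy\in\gamma\}$ is a nodal sphere. Its action is the area enclosed by $\gamma$ for the reduced form $\frac12 dr\wedge d\vartheta$, written in polar coordinates. The disk of radius $A/\pi$ has reduced area $A$, and $|y|^2=|xy|$ on $\Sigma_\gamma$. Hence $Z(A)$ contains a nodal sphere of any action $a\in(0,A)$.
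\end{example}

\subsection{Spheres in the complement of a conic}
Identify an open ball $\mathcal B\subset\C^2$ centered at the origin with $\CP^2\setminus\ell_\infty$ by the standard radial symplectomorphism. Let $Q\subset\CP^2$ be the closure of the affine conic $\{z_1z_2=1\}$, and let $V=\CP^2\setminus(\ell_\infty\cup Q)$.

\begin{theorem}[{\cite[Theorem A]{DR}}]\label{thm:DR}
There is a family of nodal spheres $L(a)\subset V$, indexed by their action, such that every nodal sphere in $V$ whose class in $H_2(V)$ is non-zero is Hamiltonian isotopic in $V$ to one of them.
\end{theorem}

\subsection{Straightening a symplectic surface}
The following is a version of \cite[Lemma 2.3]{Go}.

\begin{lemma}\label{lem:straight}
Let $(\xi,\eta)\in\C^2$ be local coordinates in which the symplectic form is standard at the origin. Let $C_t$ be a compact smooth family of symplectic surfaces meeting $\{\eta=0\}$ transversely and positively at the origin. Then the $C_t$ can be modified in an arbitrarily small neighborhood of the origin, smoothly in $t$, so that they remain symplectic and agree with $\{\xi=0\}$ near the origin. A surface which already agrees with $\{\xi=0\}$ there is unchanged.
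\end{lemma}

\begin{proof}
Locally $C_t$ is a graph $\xi=g_t(\eta)$, and $L_t=dg_t(0)$ satisfies $1+\det L_t>0$. Choose a cut-off $\chi(r)\in[0,1]$ which vanishes near $0$, equals $1$ for $r\geq\delta$, and satisfies $|r\chi'(r)|\leq\delta$. On $|\eta|\leq\delta$, the differential of $\chi(|\eta|)g_t(\eta)$ is $\chi L_t+O(\delta)$. Since $1+\chi^2\det L_t\geq\min(1,1+\det L_t)$, the new graphs are symplectic for small $\delta$.
\end{proof}

\section{Holomorphic curves near an immersed sphere}

In this section, we choose a convex neighborhood of $\Sigma_0$ and an almost complex structure on its completion. We then prove the intersection formula.

\subsection{Choice of the contact boundary}
Let $\lambda$ be a primitive of the symplectic form on $M$ with zero periods on $\Sigma_0$. It is obtained from any primitive by subtracting a multiple of $d\varphi$. On a regular fiber of $\Phi$, let $e$ be the class of a circle orbit, and let $f$ be a class on which $\varphi$ has degree one. The action coordinates are
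\[
p_1=\frac1{2\pi}\int_e\lambda=\mu,\qquad p_2=\frac1{2\pi}\int_f\lambda .
\]
Recall the affine structure near a nodal fiber \cite[Chapter 6]{Ev}. On each half-plane $\{\pm\mu\geq0\}$ minus the origin we choose $f$ continuously. Then $p_2$ increases with $s$ and extends continuously by zero to the origin. Thus $(p_1,p_2)$ identifies a neighborhood of the origin in each half-plane with such a neighborhood in a linear half-plane. Across each ray of $\{\mu=0\}$ the two charts differ by $p_2\mapsto p_2+kp_1$ for some $k\in\Z$.

For large $\kappa$ the rhombus $|p_2|+\kappa|p_1|=\delta$ has convex corners in every affine chart. We approximate it by a smooth curve $\Gamma$ which has nowhere vanishing curvature and is transverse to the radial field $p_1\partial_{p_1}+p_2\partial_{p_2}$. The function $\mu|_\Gamma$ has exactly two critical points, a maximum $b_+$ and a minimum $b_-$. Let $W$ be the preimage under $\Phi$ of the disk bounded by $\Gamma$, and let $Y=\partial W$. For small $\delta$ we regard $W$ as a neighborhood of $\Sigma$. The map $\varphi$ induces $H_1(W)\cong H_1(\Sigma)\cong\Z$.

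Over an annulus around $\Gamma$, the set $\{\varphi=0\}$ is an oriented circle bundle, so it has a section. An annulus has no second cohomology, so this section is homotopic to a Lagrangian section of $\Phi$ \cite{Du}. We use the latter as the origin of angle coordinates $\theta_1,\theta_2$, with $\partial_{\theta_1}=X_\mu$. The transition maps are
\[
(p_1,p_2,\theta_1,\theta_2)\mapsto(p_1,\,p_2+kp_1,\,\theta_1-k\theta_2,\,\theta_2).
\]
Hence $\theta_2$ and $\alpha=p_1d\theta_1+p_2d\theta_2$ are globally defined near $Y$.

The form $\alpha$ is a primitive of the symplectic form, and its Liouville field is radial. So $Y$ is a convex boundary. The Reeb flow is linear on each torus, in the direction conormal to $\Gamma$. It is Morse-Bott by the curvature condition. The forms $\alpha$ and $\lambda$ have the same periods on the tori, and so on closed Reeb orbits. Write $\hW=W\cup([0,\infty)\times Y)$ for the completion. The circle action, $\mu$ and $\Phi$ extend to $\hW$.

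By the choice of the section, $\theta_2-\varphi$ lifts to a real function $g$ near $Y$. Put $\theta=\varphi+\chi g$, where $\chi$ is a cut-off function on the base, supported near $\Gamma$ and equal to $1$ in a smaller neighborhood of it. Extend $\theta$ by $\theta_2$ to the end. Then
\[
\theta\colon\hW\to\R/2\pi\Z
\]
is invariant under the circle action and equals $\varphi$ near $\Sigma$. On each regular fiber it has positive derivative along $\partial_{\theta_2}$, since $\varphi$ and $\theta_2$ both do.

For a closed Reeb orbit $\gamma$, let $\ell(\gamma)\in\Z$ be the degree of $\theta$ on $\gamma$. It vanishes exactly when $\gamma$ lies over $b_\pm$, in which case $\gamma$ covers a circle orbit. It is positive over one of the two arcs of $\Gamma\setminus\{b_\pm\}$ and negative over the other.

\subsection{Choice of the almost complex structure}
Choose a smooth proper path $\beta$ in the base of $\hW$ along which $d\mu>0$. We require that it agrees with $\{s=0\}$ near the origin, passes through $b_\pm$, and is radial near $b_\pm$ and on the end. Then
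\[
\Phi^{-1}(\beta)\cap\{\theta=0\}=E_+\cup E_-,
\]
where $E_\pm\subset\{\pm\mu\geq0\}$ are properly embedded planes. Near $o$ they are the axes $\{y=0\}$ and $\{x=0\}$. Any two of $\Sigma,E_+,E_-$ meet only at $o$.

\begin{lemma}\label{lem:J}
There is a compatible almost complex structure $J$ on $\hW$, standard near $o$ and cylindrical near $Y$ and on the end, with the following property. The set $\hW\setminus\{o\}$ is foliated by $J$-holomorphic curves, on each of which $\theta$ is constant and $\mu$ is a submersion, and $E_\pm\setminus\{o\}$ are leaves.
\end{lemma}

\begin{proof}
Call a vector horizontal if $d\theta_1$ and $d\theta_2$ vanish on it. The Liouville field is horizontal and the Reeb field is tangent to the tori. The contact planes are spanned by a horizontal line and a line tangent to the tori. So near $Y$ and on the end there is a cylindrical $J$, independent of the angles, which exchanges horizontal vectors with vectors tangent to the tori. Near $o$ take the standard $J$.

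In both regions the vector field $v=-JX_\mu$ is invariant under the circle action, is tangent to $E_\pm$, and satisfies $d\theta(v)=0$ and $d\mu(v)>0$. These conditions are convex. They can be met locally everywhere on $\hW\setminus\{o\}$, because $(\mu,s,\theta)$ are local coordinates on the quotient of $W\setminus\{o\}$ by the circle. So $v$ extends to $\hW\setminus\{o\}$. The plane field spanned by $v$ and $X_\mu$ is symplectic, and it is integrable since $[X_\mu,v]=0$. Extend $J$ so that it preserves this plane field.
\end{proof}

\subsection{The intersection formula}
Part (2) below says that the degree of $1-xy$ on a curve counts the zeros of $x$ and of $y$. It resembles the gluing relation of \cite{HKL}.

\begin{proposition}\label{prop:local}
Let $u$ be a non-constant connected $J$-holomorphic curve of finite energy in $\hW$, with asymptotic orbits $\gamma_1,\dots,\gamma_k$.
\begin{enumerate}
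\item If $u$ is a plane, then it is a cover of $E_+$ or of $E_-$.
\item If $\ell(\gamma_j)\neq0$ for all $j$, then
\begin{equation}\label{eq:int}
u\cdot E_+ + u\cdot E_-=\frac12\sum_j|\ell(\gamma_j)|.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $\theta\circ u$ lifts to $\R$, so $\ell(\gamma_1)=0$. Hence $\theta$ is constant on $\gamma_1$, and $\theta\circ u$ extends continuously over the puncture.

Suppose that $\theta\circ u$ has a local extremum at $\zeta\in\C$. If $u(\zeta)\neq o$, then $u$ maps a neighborhood of $\zeta$ into a leaf. Otherwise, by positivity of intersections, it would meet all nearby leaves, including leaves with larger and with smaller $\theta$. If $u(\zeta)=o$, then $\arg(1-xy)\circ u$ is harmonic near $\zeta$, so $xy\circ u$ vanishes near $\zeta$. In both cases $\theta\circ u$ is locally constant. It follows that $\theta\circ u$ is constant, and that this description applies at every point.

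Since $\gamma_1$ lies over $b_+$ or $b_-$, the function $\mu\circ u$ tends to $+\infty$ or $-\infty$ at the puncture. So it has an extremum at some $\zeta\in\C$. A non-constant holomorphic map to a leaf is open, and $\mu$ is a submersion on the leaves. Therefore $u(\zeta)=o$, and $u$ maps a neighborhood of $\zeta$ into one of the axes. Unique continuation finishes the proof.

(2) Choose a function $\rho$ on the base which equals $s$ near the origin and vanishes exactly, and transversely, along $\beta$. The map
\[
\Psi=(\rho,\theta)\colon\hW\to\R\times\R/2\pi\Z
\]
has zero set $E_+\cup E_-$ and is a submersion along it away from $o$. Near $o$ it equals $\log(1-xy)$. By continuity it induces the complex orientation on the normal bundles of $E_\pm\setminus\{o\}$. Thus the local degree of $\Psi\circ u$ at a zero is the local intersection number of $u$ with $E_+\cup E_-$.

The ends of $u$ with $\ell>0$ lie on one side of $\beta$, and those with $\ell<0$ on the other. So the sum of the local degrees is, up to sign, the sum of the positive $\ell(\gamma_j)$. The local degrees are positive and $\sum_j\ell(\gamma_j)=0$, which gives \eqref{eq:int}.
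\end{proof}

\section{Completing the ruling across the double point}

In this section, we assume that $\Sigma\subset D(B)\times D(A)$ has action $a\geq A/2$. We compactify the polydisk to $X=S^2\times S^2$ with a product form $\omega$ of areas $B$ and $A$. Set
\[
F_\infty=\{\infty\}\times S^2,\qquad S_\infty=S^2\times\{\infty\},\qquad D_\infty=F_\infty\cup S_\infty .
\]

Call a tame almost complex structure on $X$ \emph{admissible} if it is the standard product structure near $D_\infty$. Every holomorphic curve then meets $F_\infty$ and $S_\infty$ non-negatively, so the class of $F_\infty$ cannot decompose. By Gromov's theorem \cite{Gr}, \cite[Section 9.4]{MS}, the holomorphic spheres in this class are the fibers of a smooth fibration
\[
\varpi\colon X\to S_\infty,\qquad \varpi|_{S_\infty}=\mathrm{id},
\]
which we call the \emph{ruling}. It depends smoothly on the almost complex structure, and agrees with the product projection $\pr$ near $F_\infty$.

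\begin{theorem}\label{thm:ruling}
We have $a<A$. Moreover, there are an admissible structure with ruling $\varpi$, a closed embedded symplectic disk $K\subset X\setminus D_\infty$, and an embedded symplectic sphere $F_0$ such that:
\begin{enumerate}
\item $\varpi$ restricts to an orientation-preserving diffeomorphism from $K$ to a disk $\bD$ whose interior contains $\varpi(W)$;
\item $F_0$ agrees with the fiber through $o$ outside a small ball in $W$;
\item any two of $\Sigma,K,F_0$ meet only at $o$, and near $o$ the surfaces $K$ and $F_0$ are the two axes of the local model.
\end{enumerate}
\end{theorem}

\subsection{Limits of fibers}
Extend $J|_W$ to an admissible compatible structure on $X$ which is cylindrical near $Y$. Insert necks of lengths tending to infinity along $Y$. This gives admissible structures $J_n$ with rulings $\varpi_n$. Every compact subset of $\hW$ embeds holomorphically in $(X\setminus D_\infty,J_n)$ for large $n$.

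Let $F_n$ be fibers of $\varpi_n$ which meet a fixed compact subset of $\hW$. By the compactness theorem \cite{BEHWZ,CM}, a subsequence converges to a holomorphic building of genus zero. Its top level lies in the completion of $X\setminus W$, its middle levels in $\R\times Y$, and its bottom level in $\hW$. We call the components of the bottom level \emph{limit curves}.

\begin{lemma}\label{lem:limit}
The building has no nodes. Each of its limit curves is either a cover of $E_+$ or $E_-$, or a cylinder which meets $E_+\cup E_-$ in exactly one point, transversely and away from $o$. There is at most one such cylinder. If there is one, then $a<A$.
\end{lemma}

\begin{proof}
Compactify each component along its asymptotic orbits. The components below the top level then become maps to $W$. For a union $T$ of components, set
\[
\mathcal A(T)=\int_T\omega-\int_{\partial T}\lambda .
\]
This is additive, and vanishes on components below the top level. For a top component it is the symplectic area in the completion, because $\alpha$ and $\lambda$ have the same periods on Reeb orbits. So it is positive on non-constant top components. The total is $A$.

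The building has intersection number $0$ with $F_\infty$ and $1$ with $S_\infty$. By positivity, exactly one component $u_\infty$ meets $D_\infty$. If $T$ does not contain $u_\infty$, then it lies in the polydisk, and
\begin{equation}\label{eq:area}
\mathcal A(T)=\int_{\partial T}(\lambda_0-\lambda)=\pm a\cdot\deg(\theta|_{\partial T}).
\end{equation}
Here we used that $\lambda_0-\lambda$ is closed on $W$ and has period $\pm a$ on a generator of $H_1(W)$. Since $\mathcal A(u_\infty)>0$ and $A\leq2a$, there is at most one further non-constant top component $u_1$. If it exists, then $\mathcal A(u_1)=a<A$.

Every non-constant component below the top level has a positive puncture. So from any positive puncture there is an upward path in the building which ends at a non-constant top component. A node would cut off a closed subtree $T$ not containing $u_\infty$. By \eqref{eq:area} we would have $\mathcal A(T)=0$, so all components of $T$ would be constant, contrary to stability. Hence there are no nodes.

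The building is a tree, so different punctures of a limit curve $u$ lead upward to different top components. Thus $u$ has at most two punctures. If it has one, apply Proposition \ref{prop:local}(1).

If it has two, they lead to $u_\infty$ and $u_1$. The path from $u_\infty$ to $u_1$ then descends to $u$ and ascends again. As this path is unique, there is only one such $u$. Apply \eqref{eq:area} to the subtree cut off by the puncture leading to $u_1$. It shows that the two ends of $u$ have $\ell=1$ and $\ell=-1$. By \eqref{eq:int}, $u\cdot E_++u\cdot E_-=1$. In particular $u$ avoids $o$, which would contribute at least $2$.
\end{proof}

Since there are no nodes, the convergence is smooth on compact subsets of each limit curve. Every limit in $\hW$ of points of $F_n$ lies on a limit curve. Isolated intersections of holomorphic curves persist under such convergence, while the fibers of $\varpi_n$ are embedded and pairwise disjoint. Therefore
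\begin{equation}\label{eq:disjoint}
\text{limit curves along a common subsequence have equal or disjoint images.}
\end{equation}

Fix a point $o'\in W\setminus(E_+\cup E_-)$. Pass to a subsequence along which the fibers through $o'$ and the fibers through $o$ both converge. From now on, all limits are taken along further subsequences of this one.

The limit curve through $o'$ is a cylinder. This proves $a<A$. The cylinder meets one of $E_\pm$, and after exchanging the names we may assume that it meets $E_+$.

\begin{lemma}\label{lem:sides}
Every limit curve is either a cover of $E_-$, or a cylinder which meets $E_+$ in exactly one point, transversely and away from $o$.
\end{lemma}

\begin{proof}
By \eqref{eq:disjoint} and our choice of names, no limit curve covers $E_+$. The limit curve through $o$ is not a cylinder, so it covers $E_-$. By \eqref{eq:disjoint} again, every limit cylinder is disjoint from $E_-$, and therefore meets $E_+$.
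\end{proof}

\subsection{Filling in the double point}
So far a limit may contain $E_-$ with any multiplicity. The next lemma removes this possibility without examining the covers.

\begin{lemma}\label{lem:inj}
Let $K\subset E_+$ be a sufficiently large smooth closed disk containing $o$ in its interior. For all large $n$, the map $\varpi_n|_K$ is an orientation-preserving diffeomorphism onto a disk whose interior contains $\varpi_n(W)$.
\end{lemma}

\begin{proof}
First, there is a disk $K_0\subset E_+$ such that, for large $n$, every fiber meeting $W$ meets $K_0$. Otherwise we find a sequence of fibers which meet $W$ and miss an exhausting sequence of disks. Its limit contains a limit curve, which has an isolated intersection with $E_+$ by Lemma \ref{lem:sides}. This intersection persists, a contradiction. Let $K$ contain $K_0$ and $o$ in its interior.

Let $N\subset E_+\setminus\{o\}$ be a compact annular neighborhood of $\partial K$. By Lemmas \ref{lem:limit} and \ref{lem:sides}, the limit curves of one building meet $E_+\setminus\{o\}$ with total multiplicity at most one. Hence, for large $n$, every fiber meets $N$ with total multiplicity at most one. So $\varpi_n|_N$ is an embedding, and $c=\varpi_n(\partial K)$ is a smooth simple closed curve.

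The disk $K$ avoids $F_\infty$, so $\varpi_n$ maps it to the plane $S_\infty\setminus F_\infty$. For a point $b\notin c$ of this plane, the intersection number of $K$ with $\varpi_n^{-1}(b)$ is the winding number of $c$ around $b$. It is $0$ if $b$ is outside $c$, and $\pm1$ if $b$ is inside.

Both $K$ and the fibers are $J_n$-holomorphic. By positivity of intersections, points outside $c$ have no preimage in $K$. Points inside have exactly one, at which the intersection is transverse and positive. Positivity also shows that $\varpi_n$ is an open map on the interior of $K$, so no interior point maps to $c$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ruling}]
Let $F_n$ be the fiber through $o$. Its limit contains $E_-$ with some multiplicity $m\geq1$, and possibly a cylinder. Take $K$ as in Lemma \ref{lem:inj}, and so large that its interior contains the point where this cylinder, if present, meets $E_+$. For large $n$ the fiber $F_n$ meets $K$ once and transversely. Hence $m=1$ and there is no cylinder. Thus $F_n$ converges smoothly to $E_-$ on a neighborhood of $W$.

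Up to exchanging $x$ and $y$, in a fixed small ball around $o$ the fiber $F_n$ is a graph $x=g_n(y)$, where $g_n(0)=0$ and $g_n\to0$ smoothly. Outside this ball it misses $\Sigma$ for large $n$. Multiply $g_n$ by a fixed cut-off function which vanishes near $y=0$, and call the resulting sphere $F_0$. For large $n$ it is symplectic, and it satisfies $|x|\leq|y|/2$ in the ball. There $\Sigma$ lies in $\{|x|=|y|\}$ and $K$ lies in $\{y=0\}$. So $F_0$ meets them only at $o$. Take $\varpi=\varpi_n$.
\end{proof}

\section{Identification with the Whitney sphere}

In this section, we construct a conic from the output of Theorem \ref{thm:ruling} and prove the main theorem.

\begin{theorem}\label{thm:main}
A nodal sphere of action $a>0$ contained in $Z(2a)$ is Hamiltonian isotopic in $\C^2$ to $\Wh(a)$. Conversely, $\Wh(a)$ is Hamiltonian isotopic to a subset of $Z(A)$ for every $A>a$.
\end{theorem}

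The proof goes through the following notion.

\begin{definition}
A \emph{pair of axes} for a nodal sphere $\Sigma\subset\C^2$ consists of two properly embedded symplectic planes $P_+,P_-$ such that:
\begin{itemize}
\item outside a compact set they agree with $\{w=0\}$ and $\{z=0\}$;
\item any two of $\Sigma,P_+,P_-$ meet only at $o$;
\item near $o$, the pair $(\Sigma,P_+\cup P_-)$ is symplectomorphic to $(\Sigma_0,\{xy=0\})$.
\end{itemize}
\end{definition}

\subsection{Extension of the section}

\begin{proposition}\label{prop:axes}
A nodal sphere of action $a$ in $Z(2a)$ has a pair of axes after a Hamiltonian isotopy.
\end{proposition}

\begin{proof}
Choose $B$ with $\Sigma\subset D(B)\times D(2a)$, and apply Theorem \ref{thm:ruling}.

\smallskip
\emph{Step 1: a symplectic section.}
The fibers of $\varpi$ on $X\setminus S_\infty$ are contractible. So $K$ extends to a smooth section $S$ which is disjoint from $S_\infty$ and equals $S^2\times\{0\}$ near $F_\infty$. Since $\varpi(W)\subset\bD$, the section $S$ meets $\Sigma$ and $F_0$ only at $o$.

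We make $S$ symplectic by Thurston's argument \cite{Th}. The set where $\omega|_S$ fails to be positive projects to a compact set disjoint from $\bD$ and from $\infty$. Let $\sigma\geq0$ be a two-form on $S_\infty$ which is positive on this set and vanishes near $\bD$ and near $\infty$. Put
\[
\omega_t=\omega+t\,\varpi^*\sigma,\qquad t\geq0 .
\]
The fibers are symplectic, so $\omega_t^2=\omega^2+2t\,\omega\wedge\varpi^*\sigma>0$. We have $\omega_t=\omega$ on $W$ and near $F_\infty$. The spheres $F_0$, $F_\infty$ and $S_\infty$ remain symplectic. Fix $t_1$ so large that $S$ is symplectic for $\omega_{t_1}$.

\smallskip
\emph{Step 2: return to $\C^2$.}
Join our almost complex structure to the standard one through admissible structures. This gives rulings $\varpi_r$ with $\varpi_0=\varpi$ and $\varpi_1=\pr$, and symplectic forms $\omega_{t,r}=\omega+t\,\varpi_r^*\sigma$.

The closed form $\partial_r\omega_{t,r}$ vanishes near $F_\infty$ and pulls back to zero on $S_\infty$. It has a primitive, smooth in $(t,r)$ and zero for $t=0$, which vanishes near $F_\infty$ and at every point of $S_\infty$. Indeed, the radial homotopy toward $S_\infty$ gives such a primitive near $D_\infty$. After cutting it off, the remainder is a closed two-form with compact support in the polydisk, and $H^2_c(\R^4)=0$. Moser's argument in the variable $r$ now gives diffeomorphisms $\psi_t$ of $X$ with
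\[
\psi_t^*(\omega+t\,\pr^*\sigma)=\omega_t,\qquad\psi_0=\mathrm{id}.
\]
They are the identity on $S_\infty$ and near $F_\infty$.

The complement of $D_\infty$ with the form $\omega+t\,\pr^*\sigma$ is again a polydisk, by a change of coordinates in the first factor. Composing with $\psi_t$ gives a smooth family of symplectic embeddings
\[
j_t\colon(X\setminus D_\infty,\omega_t)\to\C^2,
\]
where $j_0$ is the inclusion. On the plane $S_\infty\setminus F_\infty$ write $\sigma=d\tau$ with $\tau=0$ on $\bD$. Both $j_t^*\lambda_0$ and $\lambda_0+t\,\varpi^*\tau$ are primitives of $\omega_t$ on the contractible set $X\setminus D_\infty$. Hence $j_t^*\lambda_0-\lambda_0$ is exact on $W$. So $j_t|_W$ is an exact symplectic isotopy, and $j_{t_1}(\Sigma)$ is Hamiltonian isotopic to $\Sigma$.

\smallskip
\emph{Step 3: the planes.}
Near $F_\infty$ the sphere $\psi_{t_1}(S)$ is $\{w=0\}$. The sphere $\psi_{t_1}(F_0)$ avoids $F_\infty$ and meets $S_\infty$ once, transversely and positively. By Lemma \ref{lem:straight} we can make it a fiber of $\pr$ near that point, without creating intersections with $\psi_{t_1}(S\cup\Sigma)$. In the polydisk, the two spheres now give symplectic disks which agree with $\{w=0\}$ and $\{z=z_0\}$ near the boundary. Extend them by these planes outside the polydisk, and translate $z_0$ to $0$.
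\end{proof}

\subsection{Construction of the conic}
Let $C\subset\C^2$ be a properly embedded cylinder disjoint from $\Sigma$, and let $c\subset C$ be a proper arc joining its two ends. Define $\lk(\Sigma,c)$ as the intersection number of $c$ with a compact three-chain bounded by $\Sigma$. If it is non-zero, then $\Sigma$ is homologically non-trivial in the complement of $C$. The same applies in a ball.

\begin{lemma}\label{lem:conic}
Suppose that $\Sigma$ has a pair of axes. Then there is a properly embedded symplectic cylinder $C$, disjoint from $\Sigma$ and equal to $\{zw=0\}$ outside a compact set, with an arc $c$ as above such that $\lk(\Sigma,c)\neq0$.
\end{lemma}

\begin{proof}
Work in a small ball $U$ around $o$ in the model coordinates. Let $\chi$ be a cut-off function of $|x|^2+|y|^2$ which equals $1$ near $o$ and $0$ near $\partial U$. For small $\epsilon>0$, replace $P_+\cup P_-$ inside $U$ by
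\[
\{xy=\pm\epsilon\chi\}.
\]
This gives two symplectic cylinders $C_\pm$. On $\Sigma\cap U$ the function $xy$ takes values in a small arc of the circle $|1-xy|=1$. It is therefore real only at $o$, where $\chi=1$. So $C_\pm$ are disjoint from $\Sigma$.

Consider the two-chain
\[
G=\{(r,r'e^{i\vartheta})\in \overline U: r,r'\geq0,\ rr'=\epsilon\chi,\ 0\leq\vartheta\leq\pi\}.
\]
Its boundary consists of an arc in $C_+$, an arc in $C_-$, and a half circle in $\{x=0\}\cap\partial U$. So there are proper arcs $c_\pm\subset C_\pm$ joining the two ends, equal outside $\overline U$, with $c_+-c_-=\pm\partial G$.

The chain $G$ meets $\Sigma=\{\mu=s=0\}$ only where $r=r'=\sqrt\epsilon$ and $\cos\vartheta=\epsilon/2$. This single intersection is transverse. Indeed, near it $\mu|_G$ depends only on $r$, and $s|_G$ only on $\vartheta$, and both have non-zero derivative. Hence
\[
\lk(\Sigma,c_+)-\lk(\Sigma,c_-)=\pm1,
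\]
and one of $C_\pm$ has the required property.
\end{proof}

\begin{proposition}\label{prop:criterion}
A nodal sphere of action $a$ with a pair of axes is Hamiltonian isotopic to $\Wh(a)$.
\end{proposition}

\begin{proof}
Take $C$ from Lemma \ref{lem:conic}. Let $\mathcal B$ be any sufficiently large ball, and compactify it to $\CP^2$. Then $C\cap\mathcal B$ closes up to a symplectic sphere $C_0$ of degree two. It is holomorphic near $\ell_\infty$, and meets $\ell_\infty$ transversely at the two points $q_1,q_2$ of $Q\cap\ell_\infty$.

Choose a path of tame structures $J_t$, standard near $\ell_\infty$, such that $C_0$ is $J_0$-holomorphic and $J_1$ is standard. Choose three further points moving from $C_0$ to $Q$, so that no three of the five points lie on a $J_t$-line. This is possible because collinearity has real codimension two. There is a unique $J_t$-holomorphic conic $C_t$ through the five points. It is embedded and depends smoothly on $t$ \cite{Gr,HLS}. We have $C_1=Q$, and each $C_t$ meets $\ell_\infty$ exactly at $q_1,q_2$, transversely and positively.

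The conic $Q$ is orthogonal to $\ell_\infty$. Apply Lemma \ref{lem:straight} at $q_1$ and $q_2$, in charts where $\ell_\infty=\{\eta=0\}$ and $Q=\{\xi=0\}$. We may then assume that $C_t$ agrees with $Q$ near $\ell_\infty$ for all $t$. This leaves $C_1$ unchanged. It changes $C_0$ only far from $\Sigma$ and from a chain bounded by $\Sigma$, so the linking number is still non-zero.

The isotopy $C_t$ is now induced by a Hamiltonian isotopy of $\mathcal B$. To see this, take its velocity field in the symplectic normal bundle of $C_t$. This field is the Hamiltonian vector field, along $C_t$, of a function which vanishes on $C_t$ and near $\ell_\infty$. The resulting flow moves $\Sigma$ to a nodal sphere in $V$ whose class in $H_2(V)$ is non-zero. By Theorem \ref{thm:DR}, $\Sigma$ is Hamiltonian isotopic to $L(a)$.

The coordinate planes form a pair of axes for $\Wh(a)$. (A dilation is conformally symplectic, and the germ of $\Sigma_\gamma$ at $o$ is unchanged up to a symplectomorphism preserving the axes; in any case the proof of Lemma \ref{lem:conic} applies verbatim to a dilate of $\Sigma_0$.) So, for a sufficiently large ball, $\Wh(a)$ is Hamiltonian isotopic to the same sphere $L(a)$.
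\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first statement follows from Propositions \ref{prop:axes} and \ref{prop:criterion}. For the second, we may assume $a<A\leq2a$. By Example \ref{ex:thin}, $Z(A)$ contains a nodal sphere of action $a$. By the first statement, it is Hamiltonian isotopic to $\Wh(a)$.
\end{proof}

\section{Applications, and toward the general case}

\begin{corollary}\label{cor:gap}
Let $\Sigma\subset\C^2$ be a nodal sphere of action $a>0$. If $\Sigma$ is Hamiltonian isotopic to $\Wh(a)$, then $c_Z(\Sigma)=a$. Otherwise $c_Z(\Sigma)\geq2a$.
\end{corollary}

\begin{proof}
By the first assertion of Theorem \ref{thm:ruling}, no nodal sphere of action $a$ lies in $Z(A)$ with $A\leq a$. The rest is Theorem \ref{thm:main}.
\end{proof}

Equip $\R^5=\C^2\times\R$ with the contact form $dt-\lambda_0$. The standard Legendrian unknot is the lift of a Whitney sphere.

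\begin{corollary}\label{cor:leg}
Let $\Lambda\subset Z(2a)\times\R$ be a Legendrian sphere with exactly one Reeb chord, which is non-degenerate and has length $a$. Then $\Lambda$ is isotopic in $\R^5$ to the standard unknot, through Legendrian spheres with exactly one Reeb chord.
\end{corollary}

\begin{proof}
The projection of $\Lambda$ is a nodal sphere of action $a$ in $Z(2a)$. Theorem \ref{thm:main} gives a path of nodal spheres of action $a$ from it to $\Wh(a)$. Each of them lifts to an embedded Legendrian sphere with one chord, uniquely up to translation in $t$.
\end{proof}

\begin{remark}
The size condition enters only in Lemma \ref{lem:limit}. If $A>2a$, a fiber may split off two top components of area $a$, and its limit may contain two cylinders. The curve $\varpi_n(\partial K)$ can then have double points, and $K$ need not be a section. The same phenomenon for non-monotone tori is noted in \cite{DGI}, in the remark after Theorem D. By Theorem \ref{thmA}, the unrestricted problem is equivalent to the statement that every nodal sphere of action $a$ can be moved into $Z(2a)$.
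\end{remark}

\begin{thebibliography}{BEHWZ}

\bibitem[ABEHS]{ABEHS} N.~Adaloglou, J.~Brendel, J.~Evans, J.~Hauber, and F.~Schlenk, \emph{Markov staircases}, arXiv:2509.03224.

\bibitem[Au]{Au} D.~Auroux, \emph{Mirror symmetry and T-duality in the complement of an anticanonical divisor}, J. G\"okova Geom. Topol. \textbf{1} (2007), 51--91.

\bibitem[BEHWZ]{BEHWZ} F.~Bourgeois, Y.~Eliashberg, H.~Hofer, K.~Wysocki, and E.~Zehnder, \emph{Compactness results in symplectic field theory}, Geom. Topol. \textbf{7} (2003), 799--888.

\bibitem[CM]{CM} K.~Cieliebak and K.~Mohnke, \emph{Compactness for punctured holomorphic curves}, J. Symplectic Geom. \textbf{3} (2005), 589--654.

\bibitem[CS]{CS} K.~Cieliebak and M.~Schwingenheuer, \emph{Hamiltonian unknottedness of certain monotone Lagrangian tori in $S^2\times S^2$}, Pacific J. Math. \textbf{299} (2019); arXiv:1509.05852.

\bibitem[DR]{DR} G.~Dimitroglou Rizell, \emph{The classification of Lagrangians nearby the Whitney immersion}, Geom. Topol. \textbf{23} (2019); arXiv:1712.01182.

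\bibitem[DET]{DET} G.~Dimitroglou Rizell, T.~Ekholm, and D.~Tonkonog, \emph{Refined disk potentials for immersed Lagrangian surfaces}, J. Differential Geom. \textbf{121} (2022).

\bibitem[DGI]{DGI} G.~Dimitroglou Rizell, E.~Goodman, and A.~Ivrii, \emph{Lagrangian isotopy of tori in $S^2\times S^2$ and $\CP^2$}, Geom. Funct. Anal. \textbf{26} (2016); arXiv:1602.08821.

\bibitem[Du]{Du} J.~J. Duistermaat, \emph{On global action-angle coordinates}, Comm. Pure Appl. Math. \textbf{33} (1980), 687--706.

\bibitem[ES]{ES} T.~Ekholm and I.~Smith, \emph{Exact Lagrangian immersions with a single double point}, J. Amer. Math. Soc. \textbf{29} (2016), 1--59.

\bibitem[EP96]{EP96} Y.~Eliashberg and L.~Polterovich, \emph{Local Lagrangian 2-knots are trivial}, Ann. of Math. \textbf{144} (1996), 61--76.

\bibitem[EP97]{EP} Y.~Eliashberg and L.~Polterovich, \emph{The problem of Lagrangian knots in four-manifolds}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997, 313--327.

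\bibitem[Ev]{Ev} J.~Evans, \emph{Lectures on Lagrangian torus fibrations}, Cambridge University Press, 2023.

\bibitem[Go]{Go} R.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem[Hi]{Hi} R.~Hind, \emph{Lagrangian unknottedness in Stein surfaces}, Asian J. Math. \textbf{16} (2012), 1--36.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, and J.-C. Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. \textbf{7} (1997), 149--159.

\bibitem[HKL]{HKL} H.~Hong, Y.~Kim, and S.-C. Lau, \emph{Immersed two-spheres and SYZ with application to Grassmannians}, arXiv:1805.11738.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

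\bibitem[Th]{Th} W.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\end{thebibliography}

\end{document}
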